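\documentclass[12pt]{article}

\title{Nearly Tight Bounds on Approximating\\ the Acquaintance Time of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPTIME}{\mathrm{BPTIME}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}

\begin{document}

\maketitle

\begin{abstract}
  We determine how well the acquaintance time of a graph can be approximated,
  up to a factor polylogarithmic in the optimum. Given any $n$-vertex graph
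  $G$ with $\AC(G)\le t$, a randomized polynomial time algorithm finds a
  strategy for acquaintance with $O(t\log^2 t\cdot\log n)$ rounds. The factor
  $\log n$ is necessary: for some $c>0$ there is no $c\log n$-approximation
  unless $\NP\subseteq\BPTIME(N^{O(\log\log N)})$. Moreover, unless $\NP$ has
  randomized quasi-polynomial algorithms, $\log n$ cannot be lowered to
  $\log^{1-\eps}n$ at the price of any power of $\log t$.

  We also find $O(\log n)$-round strategies deterministically in all graphs
  of bounded acquaintance time, and show that the $n$-vertex hypercube has
  acquaintance time $\Theta(n/\log n)$. These results answer questions of
  Benjamini, Shinkar and Tsur.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph on $n$ vertices, each occupied by one
agent. Two agents become acquainted, or \emph{meet}, as soon as they stand on
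adjacent vertices. A \emph{round} is specified by a matching of $G$, and
interchanges the two agents on each of its edges. A \emph{strategy for
acquaintance} is a sequence of rounds during which every two agents meet, and
the \emph{acquaintance time} $\AC(G)$ is the length of a shortest such
sequence. This parameter was defined by Benjamini, Shinkar and
Tsur~\cite{BST}. Closely related schedules are used in quantum computing
under the name of swap networks~\cite{OHRW}.

The worst case is well understood. Angel and Shinkar~\cite{AS} proved that
$\AC(G)=O(\Delta n)$ for graphs of maximum degree $\Delta$, and deduced that
$\AC(G)=O(n^{3/2})$, which matches examples from~\cite{BST}. Random graphs
were treated in~\cite{KMP,DP,MP}. These bounds say little about a
\emph{given} graph, whose acquaintance time may lie anywhere between a
constant and $n^{3/2}$. Benjamini et~al.\ showed that $\AC(G)$ is $\NP$-hard
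to approximate within a factor smaller than $2$. For graphs with $\AC(G)=1$
they gave a randomized algorithm that finds a strategy with $O(\log n)$
rounds. They asked whether this algorithm can be derandomized, whether it
extends to other constant values of $\AC(G)$, and whether $\AC(G)$ is hard to
approximate within $\log n$, or even within a power of $n$. We know of no
published algorithm with a subpolynomial approximation ratio on general
graphs.

We show that the right answer is $\log n$, up to a factor polylogarithmic in
$\AC(G)$. In Section~\ref{sec:alg} we give an algorithm with ratio
$O(\log n\cdot\log^2\AC(G))$, which is always $O(\log^3 n)$. It solves a
linear program that describes an optimal strategy at each dyadic time scale,
and turns the solution into a memoryless random process in which all pairs
meet quickly. If only $99\%$ of the pairs have to meet, the loss does not
depend on $n$ at all. In Section~\ref{sec:hard} we prove hardness of
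approximation within $c\log n$, under randomized reductions of slightly
superpolynomial size. With quasi-polynomial reductions the same gap holds for
graphs in which $\log\AC(G)$ is an arbitrarily small power of $\log n$. Thus
the exponent of $\log n$ in our algorithm is optimal. We do not know whether
the factor $\log^2\AC(G)$ can be removed.

In Section~\ref{sec:cube} we use two of the lemmas to prove that the
$n$-vertex hypercube has acquaintance time $\Theta(n/\log n)$. The bounds
of~\cite{BST} placed it between $\Omega(n/\log n)$ and $O(n)$.

Throughout, $\log$ is to base $2$, and implicit constants are absolute unless
stated otherwise.

\section{Approximation Algorithm for Acquaintance Time}\label{sec:alg}

Our first main theorem applies to every connected graph.

\begin{thm}\label{thm:alg}
  Let $G$ be a connected graph with $n$ vertices, let $t=\max(\AC(G),2)$, and
  let $n^{-2}\le\eps\le1/2$. Given $G$ and $\eps$, one can find in expected
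  polynomial time a sequence of $O(t\log^2t\cdot\log(1/\eps))$ rounds after
  which fewer than $\eps n^2$ pairs of agents are unacquainted. In
  particular, one can find a strategy for acquaintance with
  $O(t\log^2t\cdot\log n)$ rounds.
\end{thm}

We begin with the moves from which the strategy is built. A family of paths
in $G$ is \emph{$\tau$-bounded} if each path has between $1$ and $\tau$
edges, no two paths share an end, and each vertex lies on at most $\tau$
paths. To \emph{exchange} the family means to perform rounds after which the
two agents at the ends of each path have met and traded places, and all other
agents are back where they were. The first lemma is the coloring argument
of~\cite{AS}.

\begin{lemma}\label{lem:short}
  A $\tau$-bounded family can be exchanged in $O(\tau^3)$ rounds, which can
  be found deterministically in polynomial time.
\end{lemma}

\begin{proof}
  A single path with edges $e_1,\dots,e_d$ is exchanged by swapping along
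  $e_1,\dots,e_{d-1},e_d,e_{d-1},\dots,e_1$. Each path intersects $O(\tau^2)$
  others, so a greedy coloring splits the family into $O(\tau^2)$ classes of
  vertex-disjoint paths. Handle the classes one after another.
\end{proof}

To reduce $\tau^3$ to $\tau$ we use the packet routing theorem of Leighton,
Maggs and Rao~\cite{LMR}, in the form with bounded waiting proved in
\cite[Section~4]{Rot}. We state it for a network with one node and many
loops, which is allowed there. The proof in \cite{Rot} uses the Local Lemma,
and is made algorithmic by~\cite{MT}.

\begin{thm}[\cite{LMR,Rot}]\label{thm:LMR}
  There is an integer $K$ with the following property. Consider a collection
  of sequences, each consisting of at most $D$ distinct elements, such that
  every element occurs in at most $D$ sequences. Then each sequence
  $(u_1,\dots,u_q)$ can be given integer times $1\le s_1<\dots<s_q\le KD$,
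  with $s_{i+1}-s_i\le2$, so that each pair (element, time) occurs as some
  $(u_i,s_i)$ in at most $K$ sequences. The times can be found in expected
  polynomial time.
\end{thm}

\begin{lemma}\label{lem:long}
  A $\tau$-bounded family can be exchanged in $O(\tau)$ rounds, which can be
  found in expected polynomial time.
\end{lemma}

\begin{proof}
  Let $B=5K+2$. Choose a maximal collection of disjoint connected sets of
  exactly $B$ vertices, and call them \emph{cells}. Every component of the
  rest of $G$ has fewer than $B$ vertices. We refer to the cells and these
  components together as \emph{parts}. Of any two adjacent parts at least one
  is a cell. By splitting the family into $O(B)$ subfamilies, we may assume
  that each part contains ends of at most one path. A vertex is \emph{free}
  if it is not an end of a path. Each cell has at least $5K$ free vertices.

  Orient each path, say from $x$ to $x'$. List the parts that it visits and
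  erase loops. This gives a sequence $(u_1,\dots,u_q)$ of distinct parts in
  which $x\in u_1$, $x'\in u_q$, and consecutive parts are adjacent. Apply
  Theorem~\ref{thm:LMR} with $D=B\tau$ to get the times $s_1,\dots,s_q$.

  We now perform $KD+1$ stages. The agent that starts at $x$ is a
  \emph{traveller}. Whenever $u_i$ is a cell, the traveller moves to a free
  vertex of $u_i$ in stage $s_i$, by trading places with the agent there.
  These trades are \emph{ordinary}. In stage $s_q+1$ it makes a \emph{final}
  trade with the agent at $x'$, and ceases to be a traveller.

  A traveller that enters a cell in stage $s$ makes its next trade by stage
  $s+4$. Hence, in any stage, at most $5K$ travellers occupy or are about to
  enter free vertices of a given cell. We may therefore give each entering
  traveller its own free vertex, not occupied by a traveller at the start of
  the stage. The trades of one stage then involve disjoint pairs of vertices.
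  A trade in stage $s$ can be made along a path inside at most three
  consecutive parts $u_i$ of the traveller's sequence, all with
  $s-4\le s_i\le s$. These paths have fewer than $3B$ edges, and each vertex
  lies on at most $5K$ of them. By Lemma~\ref{lem:short}, a stage takes
  $O(1)$ rounds.

  Finally, repeat the stages in reverse order, this time with the ordinary
  trades only. If there were no final trades, every agent would return to its
  starting point. No ordinary trade involves $x'$, so the final trade of our
  path is between the agents that started at $x$ and $x'$. Its only effect is
  that these two agents meet and take each other's roles from then on. Thus
  the family has been exchanged.
\end{proof}

Next we define the relaxation. Call a pair $(x,y)\in V^2$ \emph{far} if the
distance between $x$ and $y$ is at least $2$. Let $T=2^k$ with $k\ge1$. A
\emph{route} starts at a pair in $V^2$ and passes through the levels
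$j=k-1,\dots,0$. At each level it may change its first coordinate, and then
it may change its second coordinate. Each change is a \emph{hop}. The route
must end at a pair that is not far. A \emph{fractional strategy of length $T$}
consists of the following data.
\begin{enumerate}
\item[(a)] For each $0\le j<k$, weights $w_j(P)\ge0$ on the paths $P$ of $G$
  that have between $1$ and $2^j$ edges. The paths that end at any given
  vertex have total weight at most $2$, and those that contain it have total
  weight at most $2^{j+1}$. We write $w_j(x,x')=w_j(x',x)$ for the total
  weight of the paths with ends $x$ and $x'$.
\item[(b)] Nonnegative weights on routes, with total weight $1$ on the routes
  starting at each pair. For all $j$, $y$ and $x\ne x'$, the routes that hop
  from $(x,y)$ to $(x',y)$ at level $j$ have total weight at most
  $T2^{-j}w_j(x,x')$. The same bound holds for the hop from $(y,x)$ to
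  $(y,x')$.
\end{enumerate}

\begin{lemma}\label{lem:LP}
  If $\AC(G)<T$ then $G$ has a fractional strategy of length $T$. In time
  polynomial in $n$ and $T$ one can decide whether a fractional strategy of
  length $T$ exists, and if so find one.
\end{lemma}

\begin{proof}
  Pad an optimal strategy to $T$ rounds with empty matchings. The
  \emph{intervals of level $j$} are the $T2^{-j}$ time intervals
  $[i2^j,(i+1)2^j]\subseteq[0,T]$. For each such interval, and each agent
  whose positions at its two ends differ, erase the loops from the trajectory
  of the agent during the interval, and add $2^j/T$ to the weight $w_j$ of
  the resulting path. During one interval, a vertex is the start of one
  trajectory and the end of one, and is visited by at most $2^j+1$ agents.
  This gives (a).

  Given $(x,y)$, let $s<T$ be a time at which the agents that start at $x$
  and $y$ are adjacent, with $s=0$ if $x=y$. Put $s_j=2^j\floor{s/2^j}$, so
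  that $s_k=0$ and $s_0=s$. Give weight $1$ to the route that moves, at level
  $j$, from the positions of the two agents at time $s_{j+1}$ to their
  positions at time $s_j$. Either these two times are equal, or they bound an
  interval of level $j$.

  Fix an interval $I$ of level $j$. A route that uses $I$ to hop from $(x,y)$
  to $(x',y)$ belongs to the agents at $x$ and $y$ at the start of $I$. A
  route that uses $I$ to hop from $(y,x)$ to $(y,x')$ belongs to the agent at
  $y$ at the end of $I$ and the agent at $x$ at its start. In each case there
  is at most one such route, and there is none unless an agent moves from $x$
  to $x'$ during $I$. At most $T2^{-j}w_j(x,x')$ intervals have this
  property, which gives (b).

  For the second claim, encode (a) by one flow for each $j$ and each source
  $x$ in the layered network $V\times\{0,\dots,2^j\}$. At each step the flow
  stays put or follows an edge, and it must end away from $x$. The load of a
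  vertex is the flow that starts there plus the flow that enters it along
  edges. Encode (b) by a flow in a network with $2k+1$ layers, each a copy of
  $V^2$. All the constraints are linear in these flows. Conversely, a
  solution decomposes into polynomially many walks and routes, and erasing
  loops from the walks only reduces the loads.
\end{proof}

For a $\tau$-bounded family, let $\sigma$ denote the involution of $V$ that
transposes the ends of each path and fixes all other vertices.

\begin{lemma}\label{lem:sample}
  Given a fractional strategy and a level $j$, one can list in polynomial
  time a probability distribution on $2^j$-bounded families such that, for
  all $x\ne x'$ and $y\notin\{x,x'\}$,
  \[
    \Pr[\sigma x=x']\ge \frac{w_j(x,x')}{96}
    \qquad\text{and}\qquad
    \Pr[\sigma x=x',\ \sigma y=y]\ge \frac{w_j(x,x')}{96}.
  \]
\end{lemma}

\begin{proof}
  Let $\tau=2^j$, and let $M$ be the number of paths of positive weight. We
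  may assume $M\ge1$. Take a prime $p$ between $48M$ and $96M$.
  \emph{Choose} each such path $P$ with probability $\ceil{pw_j(P)/48}/p$,
  the choices being $3$-wise independent. The values of a random polynomial
  of degree at most $2$ over $\F_p$ achieve this with $p^3$ outcomes. The
  expected number of chosen paths that end at a given vertex is at most
  $2/48+M/p\le1/16$. The expected number that contain it is at most
  $(2\tau+1)/48\le\tau/16$.

  \emph{Keep} a chosen path if it shares no end with another chosen path, and
  each of its vertices lies on fewer than $\tau$ other chosen paths. The kept
  paths form a $\tau$-bounded family.

  Condition on a path $P$ with ends $x,x'$ being chosen. The other choices
  keep their probabilities and are pairwise independent. With probability at
  most $3/16$ another chosen path ends at $x$, $x'$ or $y$. By Chebyshev's
  inequality, a given vertex lies on $\tau$ or more other chosen paths with
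  probability at most $(\tau/16)/(15\tau/16)^2=16/(225\tau)$. The path $P$
  has at most $2\tau$ vertices, and $3/16+32/225<1/2$. So, unconditionally,
  $P$ is kept and $\sigma y=y$ with probability at least $w_j(P)/96$. These
  events are disjoint for different paths with ends $x,x'$, and summing gives
  the second inequality. The same argument without $y$ gives the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  Find a fractional strategy of the least possible length $T=2^k$. By
  Lemma~\ref{lem:LP} we have $T\le2t$, which is polynomial in $n$. The
  algorithm performs independent \emph{steps}. In a step, for each
  $0\le j<k$, level $j$ is selected with probability $2^{-j-2}$. We then draw
  a family from Lemma~\ref{lem:sample} for the selected level and exchange it
  using Lemma~\ref{lem:long}. With the remaining probability, which exceeds
  $1/2$, we do nothing. The expected number of rounds in a step is $O(k)$.
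  The involution $\sigma$ performed by a step satisfies both inequalities of
  Lemma~\ref{lem:sample}, with the right hand side replaced by
  \[
    c(x,x')=\frac1{384}\sum_{j<k}2^{-j}w_j(x,x').
  \]

  Let $F$ be the set of far pairs. Follow two agents whose positions form a
  pair $\omega=(x,y)\in F$. We \emph{discard} them if $\sigma x=y$ or if
  $(\sigma x,\sigma y)\notin F$. In both cases they have met. Let
  $Q(\omega,\omega')$, for $\omega,\omega'\in F$, be the probability that a
  step takes them to $\omega'$ without discarding them. Since $\sigma$ is an
  involution, $Q$ is symmetric. Its row sums are at most $1$ and its diagonal
  entries are at least $1/2$, so its eigenvalues are nonnegative. We bound
  the largest one by the method of canonical paths~\cite{DS,Sin}, with the
  routes serving as the paths.

  Let $f:V^2\to\mathbb R$ vanish outside $F$, and put
  \begin{align*}
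    D_1&=\sum_{x\ne x'}\sum_y c(x,x')\big(f(x,y)-f(x',y)\big)^2,\\
    D_2&=\sum_{x\ne x'}\sum_y c(x,x')\big(f(y,x)-f(y,x')\big)^2.
  \end{align*}
  A route has at most $2k$ hops, and $f$ vanishes at its end. By
  Cauchy--Schwarz, the value of $f^2$ at its start is at most $2k$ times the
  sum of the squared changes of $f$ along its hops. Summing over the routes
  with their weights and using (b), we get
  \begin{equation}\label{eq:routes}
    \|f\|^2\le 2k\cdot384\,T\,(D_1+D_2).
  \end{equation}
  On the other hand, the symmetry of $Q$ gives
  \begin{align*}
    \langle f,(I-Q)f\rangle
    &=\frac12\sum_{\omega,\omega'\in F}Q(\omega,\omega')
      \big(f(\omega)-f(\omega')\big)^2\\
    &\qquad+\sum_{\omega\in F}\Pr[\omega\text{ is discarded}]\,f(\omega)^2 .
  \end{align*}
  Fix $\omega=(x,y)\in F$. For $x'\notin\{x,y\}$ consider the event
  $\{\sigma x=x',\sigma y=y\}$, and for $x'=y$ the event $\{\sigma x=y\}$.
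  These events are disjoint, and the one for $x'$ has probability at least
  $c(x,x')$. On it, either $\omega$ moves to $(x',y)\in F$, or $\omega$ is
  discarded and $f(x',y)=0$. Therefore
  \[
    \langle f,(I-Q)f\rangle\ge\frac12\sum_{(x,y)\in F}\sum_{x'\ne x}
    c(x,x')\big(f(x,y)-f(x',y)\big)^2\ge\frac{D_1}4 .
  \]
  The last inequality holds because $c$ is symmetric and every nonzero term
  of $D_1$ has $(x,y)\in F$ or $(x',y)\in F$. The same bound holds for $D_2$.
  By \eqref{eq:routes}, all the eigenvalues of $Q$ are at most $1-\lambda$,
  where $\lambda=1/(6144\,kT)$.

  Run $m=\ceil{\lambda^{-1}\ln(4/\eps)}$ steps. The expected number of pairs
  that are never discarded is
  \[
    \langle\mathbf 1,Q^m\mathbf 1\rangle\le n^2e^{-\lambda m}\le\eps n^2/4,
  \]
  and the expected number of rounds is $O(km)=O(Tk^2\log(1/\eps))$. By
  Markov's inequality, with probability at least $1/2$ fewer than $\eps n^2$
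  pairs remain unacquainted and the number of rounds is
  $O(Tk^2\log(1/\eps))$. We repeat the experiment until this happens.
\end{proof}

The theorem and its proof have the following consequences.

\begin{corollary}\label{cor:alg}
  The acquaintance time can be approximated within $O(\log^3n)$ in expected
  polynomial time. If $\AC(G)\le t$, where $t\ge2$, then a strategy with
  $O(t^4\log t\cdot\log n)$ rounds can be found deterministically in
  polynomial time.
\end{corollary}

\begin{proof}
  The first claim holds because $\AC(G)=O(n^{3/2})$ by~\cite{AS}. For the
  second, take $\eps=n^{-2}$ and use Lemma~\ref{lem:short} in place of
  Lemma~\ref{lem:long}, so that every step takes $O(T^3)$ rounds. Suppose
  that $i$ steps remain, and let $W\subseteq F$ be the set of positions of
  the pairs not yet discarded. The conditional expectation of the final
  number of such pairs is $\langle\mathbf 1_W,Q^i\mathbf 1\rangle$, which we
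  can compute exactly. A step has polynomially many outcomes, so we can pick
  one that does not increase this quantity. It starts below $1$, and hence
  ends at $0$.
\end{proof}

The factor $\log n$ cannot be removed by a better rounding of the same linear
program. Giving every edge of $K_{n,n}$ the weight $1/n$ yields a fractional
strategy of length $2$, whereas $\AC(K_{n,n})=\log n$ when $n$ is a power of
two~\cite{BST}. We show next that other efficient methods cannot remove it
either.

\section{Hardness of Approximating Acquaintance Time}\label{sec:hard}

We reduce from $3$-coloring. Feige, Halld\'orsson, Kortsarz and
Srinivasan~\cite{FHKS} showed that for some $\eta>0$ it is $\NP$-hard to
distinguish $3$-colorable $5$-regular graphs from $5$-regular graphs in which
every $3$-coloring leaves at least an $\eta$ fraction of the edges
monochromatic. We call graphs of the second kind \emph{far from
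$3$-colorable}.

\begin{thm}\label{thm:hard}
  There are constants $c,C>0$ and a randomized algorithm as follows. Its
  input is a $5$-regular graph $H$ on $N$ vertices and an integer $h\ge2$
  with $h\ge C\log N\log h$. In time $2^{O(h)}$ it outputs a connected graph
  $G$ on $n=2^h$ vertices and an integer $t\le N^{C\log h}$.
  \begin{enumerate}
  \item If $H$ is $3$-colorable, then $\AC(G)\le t$.
  \item If $H$ is far from $3$-colorable, then $\AC(G)>ct\log n$ with
    probability $1-o(1)$.
  \end{enumerate}
\end{thm}

The idea is that a moving agent meets all the stationary agents exactly when
the vertices that it visits dominate them. We start from a set system of the
type introduced by Lund and Yannakakis~\cite{LY}. As in~\cite{FHKS}, the
symmetry between the colors gives many disjoint small covers, and this lets
many agents move at once. The difficulty is that in a general strategy no
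agent needs to be stationary. We overcome it by taking many independent
random copies of the set system.

Consider the two-prover game in which one prover receives a random edge of
$H$ and the other a random end of it. The first answers with a proper
$3$-coloring of the edge, the second answers with a color, and they win if
the answers agree. If $H$ is far from $3$-colorable, they win with probability
at most $1-\eta/2$. By Raz's parallel repetition theorem~\cite{Raz} there is
then a constant $0<\gamma\le1$, depending only on $\eta$, such that they win
$\ell$ parallel games with probability at most $2^{-\gamma\ell}$. Set
\[
  \ell=\ceil{\gamma^{-1}\log(64h^2)},\qquad U=E(H)^\ell,\qquad r=|U|.
\]
Note that $r\ge2^\ell\ge h$. A \emph{label} of $u\in U$ is a choice of a
proper $3$-coloring for each of its $\ell$ edges separately. Let $\Lambda$ be
the set of the $6^\ell r$ pairs $(u,\alpha)$ in which $\alpha$ is a label of
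$u$.

We define a random set $S\subseteq\Lambda$. Pick $v\in V(H)^\ell$ uniformly.
Given $v$, pick $u,u'\in U$ independently, taking in each coordinate $i$ a
uniformly random edge at $v_i$. For a label $\alpha$ of $u$ or $u'$, let
$\alpha|_v\in\{1,2,3\}^\ell$ be the colors that it gives to
$v_1,\dots,v_\ell$. Pick a uniformly random subset $R$ of $\{1,2,3\}^\ell$,
and put
\[
  S=\{(u,\alpha):\alpha|_v\in R\}\cup\{(u',\alpha):\alpha|_v\notin R\}.
\]

\begin{lemma}\label{lem:sets}
  If $H$ is $3$-colorable, then $\Lambda$ can be partitioned into classes,
  each of which contains exactly one label of every $u\in U$ and intersects
  every possible value of $S$. If $H$ is far from $3$-colorable, then every
  $J\subseteq\Lambda$ with $|J|\le hr$ satisfies
  \[
    \Pr[S\cap J=\emptyset]\ge2^{-12|J|/r}.
  \]
\end{lemma}

\begin{proof}
  Let $\chi$ be a proper coloring of $H$. For each $\ell$-tuple $\rho$ of
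  permutations of the colors, form a class by coloring the $i$th edge of
  every $u$ with $\rho_i\circ\chi$. Each label of $u$ comes from exactly one
  $\rho$. Within a class, the labels of $u$ and $u'$ agree on $v$, so one of
  them belongs to $S$.

  For the second claim let $a=|J|/r$, and let $J_u$ be the set of labels of
  $u$ that appear in $J$. Since $H$ is regular, $u$ and $u'$ are each uniform
  in $U$, and so $\E(|J_u|+|J_{u'}|)=2a$. If $a\le1/4$, then $S$ misses $J$
  with probability at least $1-2a\ge2^{-4a}$.

  Suppose that $1/4<a\le h$. Call the triple $(v,u,u')$ \emph{light} if
  $|J_u|+|J_{u'}|\le8a$, which has probability at least $3/4$. Call it
  \emph{consistent} if $\alpha|_v=\alpha'|_v$ for some $\alpha\in J_u$ and
  $\alpha'\in J_{u'}$. Let the first prover answer $u$ with a random element
  of $J_u$. Let the second prover, given $v$, sample $u'$ and a random
  $\alpha'\in J_{u'}$, and answer $\alpha'|_v$. They answer arbitrarily if
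  these sets are empty. On a light and consistent triple they win with
  probability at least $1/(4a)^2$. Such triples therefore have probability at
  most $16a^22^{-\gamma\ell}\le1/4$.

  So with probability at least $1/2$ the triple is light and not consistent.
  In that case the restrictions of $J_u$ and $J_{u'}$ to $v$ are disjoint
  sets of total size at most $8a$. With probability at least $2^{-8a}$ the
  set $R$ avoids the first and contains the second, and then $S$ misses $J$.
  Finally, $2^{-1-8a}\ge2^{-12a}$.
\end{proof}

Domination only makes moving agents meet stationary ones. Covering $K_n$ by
complete bipartite graphs takes $\log n$ of them, which would cancel the gap
we are after. The next lemma avoids this loss by working in many groups at
once.

\begin{lemma}\label{lem:phases}
  Let $G$ have $n=2^h$ vertices, and let $m$ be a power of two with
  $h\le m\le n/4$. Suppose that, from any placement and for any partition of
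  the agents into sets $A_1,B_1,\dots,A_m,B_m$ of equal size, $L$ rounds
  suffice to acquaint all of $A_i$ with all of $B_i$ for every $i$. Then
  $\AC(G)\le3mL$.
\end{lemma}

\begin{proof}
  Split the agents into $2m$ equal blocks. The graph $K_{2m}$ is a union of
  $2m-1$ perfect matchings, so $2m-1$ applications of the hypothesis acquaint
  all agents in different blocks. Now pair up the blocks, and index the
  agents of each block by binary strings of length $\log(n/2m)$. For each
  coordinate apply the hypothesis once more, splitting the $i$th pair of
  blocks into $A_i$ and $B_i$ according to that coordinate. These at most $h$
  applications acquaint the agents within each block.
\end{proof}

We also use the result of Alon, Chung and Graham~\cite{ACG} that any
permutation of the agents on the $h$-dimensional hypercube $Q_h$ can be
performed in at most $2h$ rounds.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
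  Let $m$ be the power of two with $h\le m<2h$, and put
  \[
    t=24mr,\qquad s=\floor{hmr/1000}.
  \]
  Since $\ell=O(\log h)$, each of $t$, $s$, $|\Lambda|$ and $h+2\cdot6^\ell$
  is at most $N^{O(\log h)}$. Taking $C$ large, we may assume that they are
  all at most $n^{1/10}$, and that $n$ is large.

  Partition $n$ vertices into sets $X_1,Y_1,\dots,X_m,Y_m$ of equal size.
  Place in each $X_i$ as many disjoint copies of $\Lambda$ as fit. They cover
  at least half of $X_i$. Fix an ordering of $U$. The graph $G$ has two kinds
  of edges.
  \begin{itemize}
  \item \emph{Fixed edges.} Put a copy of $Q_h$ on all $n$ vertices. In each
    copy of $\Lambda$, join $(u,\alpha)$ to $(u',\alpha')$ whenever $u$ and
    $u'$ are consecutive in $U$. A vertex has at most
    $h+2\cdot6^\ell\le n^{1/10}$ fixed edges.
  \item \emph{Random edges.} For each $i$, each $y\in Y_i$ and each copy
    $\kappa$ of $\Lambda$ in $X_i$, draw an independent sample $S_{y,\kappa}$
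    of $S$, and join $y$ to the corresponding vertices of $\kappa$.
  \end{itemize}

  Suppose first that $H$ is $3$-colorable. The classes of
  Lemma~\ref{lem:sets} partition every copy of $\Lambda$ in $X_i$ into paths
  on $r$ vertices, and each of these paths dominates $Y_i$. Given sets
  $A_i,B_i$ as in Lemma~\ref{lem:phases}, use the hypercube to move $B_i$ to
  $Y_i$ and $A_i$ to $X_i$, with a prescribed half of $A_i$ on the paths. On
  all the paths, swap along the odd and the even edges alternately for $2r$
  rounds. Every agent on a path visits all of its vertices
  (see~\cite{AS,KMP}), and so meets all of $B_i$. Repeat with the other half
  of $A_i$. This takes at most $2(2h+2r)\le8r$ rounds, and
  Lemma~\ref{lem:phases} gives $\AC(G)\le t$.

  \medskip
  Suppose now that $H$ is far from $3$-colorable. We show that, with
  probability $1-o(1)$, no sequence of $s$ placements of the agents acquaints
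  them all, even if the placements are unrelated to each other. This gives
  $\AC(G)\ge s>ct\log n$ for a suitable $c$. We take a union bound over
  strategies, as Kinnersley et~al.~\cite{KMP} do for random graphs, but we
  follow only $z=\floor{n^{1/4}}$ of the agents.

  An \emph{itinerary} is a sequence of $s$ vertices. Two itineraries
  \emph{conflict} if they visit a common vertex or a common copy of
  $\Lambda$, possibly at different times, or if at some time they are joined
  by a fixed edge. A \emph{trial} for two itineraries is a time at which, for
  some $i$, one is in $X_i$ and the other is in $Y_i$. A set of $z$
  itineraries is \emph{scattered} if no two of them conflict, and at least
  half of its pairs have at most $8s/m$ trials. This notion does not depend
  on the random edges.

  We claim that every sequence of $s$ placements has $z$ agents with
  scattered itineraries. A vertex is visited by at most $s$ agents, so an
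  agent conflicts with at most $s^2|\Lambda|+sn^{1/10}\le2n^{3/10}$ others.
  Thus a uniformly random set of $z$ agents contains a conflicting pair with
  probability $O(z^2n^{-7/10})=o(1)$. A random pair of agents has on average
  $s(n/2m)/(n-1)\le s/m$ trials, so it has more than $8s/m$ trials with
  probability at most $1/8$. The probability that more than half of the pairs
  in the random set do so is at most $1/4$. The claim follows.

  Now fix a scattered set, and expose the random edges. Two of its
  itineraries can meet only across a random edge. Whether they do depends
  only on the samples $S_{y,\kappa}$ for which one of them visits $y$ and the
  other visits $\kappa$. Each $y$ and each $\kappa$ is visited by at most one
  itinerary of the set. Hence different pairs depend on disjoint sets of
  samples, and they meet independently.

  Consider a pair with at most $8s/m\le hr/125$ trials. Let $J_{y,\kappa}$ be
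  the set of vertices of $\kappa$ that one of the two occupies while the
  other is at $y$. The sizes of these sets, over all samples $S_{y,\kappa}$,
  sum to at most $hr/125$. By Lemma~\ref{lem:sets}, the pair fails to meet
  with probability
  \[
    \prod_{y,\kappa}\Pr[S_{y,\kappa}\cap J_{y,\kappa}=\emptyset]
    \ge2^{-12h/125}\ge n^{-1/10}.
  \]
  There are at least $z(z-1)/4$ such pairs in the set, and there are at most
  $n^{sz}$ scattered sets. So the probability that all pairs meet in some
  scattered set is at most
  \[
    \exp\Big(z\,n^{1/10}\ln n-\tfrac14z(z-1)\,n^{-1/10}\Big)=o(1).
  \]
  Together with the claim, this proves the theorem.
\end{proof}

Two choices of $h$ give the lower bounds announced in the introduction.

\begin{corollary}\label{cor:hard}
  The following hold for randomized polynomial time algorithms.
  \begin{enumerate}
  \item Unless $\NP\subseteq\BPTIME(N^{O(\log\log N)})$, no algorithm
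    approximates the acquaintance time within $c\log n$.
  \item Unless $\NP\subseteq\BPTIME(2^{(\log N)^{O(1)}})$, there are no
    constants $a,\eps>0$ for which an algorithm approximates it within
    $O(\log^{1-\eps}n\cdot\log^a(\AC(G)+2))$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For the first claim take $h=\ceil{2C\log N\log\log N}$, which is admissible
  for large $N$ and gives $n=N^{O(\log\log N)}$. For the second take
  $h=\ceil{(\log N)^b}$ with $b=2+2a/\eps$. For large $N$ we have
  $\log(t+2)\le\log^2N$, and so $\log^a(t+2)=o(\log^\eps n)$. If $H$ is
  $3$-colorable, the assumed ratio is then $o(\log n)$. In both cases the
  algorithm separates the two alternatives of Theorem~\ref{thm:hard}.
\end{proof}

Since our lower bound allows arbitrary placements, it applies also to the
least number of copies of $G$ that cover the edges of $K_n$, which was studied
in~\cite{KMP}. That number is at least $\binom n2/|E|$, and $O(\log n)$ times
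as many random copies suffice. So, under the assumption in the first part of
Corollary~\ref{cor:hard}, its best approximation ratio has order exactly
$\log n$.

\section{Acquaintance Time of the Hypercube}\label{sec:cube}

For the hypercube no logarithmic factor is lost, because Hamming codes supply
optimal dominating sets.

\begin{thm}\label{thm:cube}
  The hypercube $Q_h$ on $n=2^h$ vertices satisfies
  $\AC(Q_h)=\Theta(n/\log n)$.
\end{thm}

\begin{proof}
  Each placement acquaints at most $nh/2$ pairs, so $\AC(Q_h)\ge(n-1)/h-1$.

  For the upper bound let $h$ be large, let $m$ be the power of two with
  $h\le m<2h$, and split $Q_h$ into $m$ copies of $Q_d$, where $d=h-\log m$.
  We verify the hypothesis of Lemma~\ref{lem:phases} with $L=O(h+2^d/d)$,
  which gives $\AC(Q_h)=O(n/h)$. In $2h$ rounds, move $A_i$ to the vertices
  of even weight in the $i$th copy, and $B_i$ to those of odd weight. From
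  now on we work in all the copies in parallel, and identify each with
  $\F_2^d$.

  Let $d/2<2^j\le d$, and let $\varphi:\F_2^d\to\F_2^j$ be a linear map that
  takes every value on some unit vector. Let $Z$ be the space of vectors of
  even weight in the kernel of $\varphi$. The map $\varphi$ remains onto when
  restricted to even vectors, so $|Z|=2^{d-1-j}\le2^d/d$.

  The space $Z$ is spanned by vectors of weight at most $4$. Indeed, let
  $g\in Z$ have larger weight, and let $e_1,e_2,e_3$ be distinct unit vectors
  in its support. Choose a unit vector $e$ with
  $\varphi(e)=\varphi(e_1+e_2+e_3)$. Then $e_1+e_2+e_3+e$ lies in $Z$, and
  adding it to $g$ lowers the weight. Using a Gray code on a basis of such
  vectors, we can list $Z$, starting from $0$, so that consecutive elements
  differ by a vector of weight at most $4$.

  For each such difference $g$ in turn, trade the agents at $x$ and $x+g$ for
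  all even $x$. The paths that flip the coordinates of $g$ in increasing
  order, one for each pair $\{x,x+g\}$, form a $5$-bounded family. By
  Lemma~\ref{lem:short} this takes $O(1)$ rounds, and it returns the agents
  on odd vertices to their places. So within $O(2^d/d)$ rounds the agent that
  starts at an even vertex $x$ occupies every vertex of $x+Z$. Given an odd
  vertex $y$, choose a unit vector $e$ with $\varphi(e)=\varphi(x+y)$. Then
  $y+e\in x+Z$, and so this agent meets the agent at $y$.
\end{proof}

\begin{thebibliography}{OHRW19}

\bibitem[ACG94]{ACG}
N.~Alon, F.~R.~K. Chung, and R.~L. Graham.
\newblock Routing permutations on graphs via matchings.
\newblock {\em SIAM J. Discrete Math.}, 7:513--530, 1994.

\bibitem[AS13]{AS}
O.~Angel and I.~Shinkar.
\newblock A tight upper bound on acquaintance time of graphs.
\newblock 2013.
\newblock http://arxiv.org/abs/1307.6029.

\bibitem[BST13]{BST}
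I.~Benjamini, I.~Shinkar, and G.~Tsur.
\newblock Acquaintance time of a graph.
\newblock 2013.
\newblock http://arxiv.org/abs/1302.2787.

\bibitem[DP14]{DP}
A.~Dudek and P.~Pra{\l}at.
\newblock Acquaintance time of random graphs near connectivity threshold.
\newblock 2014.
\newblock http://arxiv.org/abs/1405.3252.

\bibitem[DS91]{DS}
P.~Diaconis and D.~Stroock.
\newblock Geometric bounds for eigenvalues of Markov chains.
\newblock {\em Ann. Appl. Probab.}, 1:36--61, 1991.

\bibitem[FHKS02]{FHKS}
U.~Feige, M.~M. Halld\'orsson, G.~Kortsarz, and A.~Srinivasan.
\newblock Approximating the domatic number.
\newblock {\em SIAM J. Comput.}, 32:172--195, 2002.

\bibitem[KMP13]{KMP}
W.~B. Kinnersley, D.~Mitsche, and P.~Pra{\l}at.
\newblock A note on the acquaintance time of random graphs.
\newblock 2013.
\newblock http://arxiv.org/abs/1305.1675.

\bibitem[LMR94]{LMR}
F.~T. Leighton, B.~M. Maggs, and S.~B. Rao.
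\newblock Packet routing and job-shop scheduling in
  $O(\text{congestion}+\text{dilation})$ steps.
\newblock {\em Combinatorica}, 14:167--186, 1994.

\bibitem[LY94]{LY}
C.~Lund and M.~Yannakakis.
\newblock On the hardness of approximating minimization problems.
\newblock {\em J. ACM}, 41:960--981, 1994.

\bibitem[MP13]{MP}
T.~M\"uller and P.~Pra{\l}at.
\newblock The acquaintance time of (percolated) random geometric graphs.
\newblock 2013.
\newblock http://arxiv.org/abs/1312.7170.

\bibitem[MT10]{MT}
R.~A. Moser and G.~Tardos.
\newblock A constructive proof of the general Lov\'asz Local Lemma.
\newblock {\em J. ACM}, 57(2), 2010.

\bibitem[OHRW19]{OHRW}
B.~O'Gorman, W.~J. Huggins, E.~G. Rieffel, and K.~B. Whaley.
\newblock Generalized swap networks for near-term quantum computing.
\newblock 2019.
\newblock http://arxiv.org/abs/1905.05118.

\bibitem[Raz98]{Raz}
R.~Raz.
\newblock A parallel repetition theorem.
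\newblock {\em SIAM J. Comput.}, 27:763--803, 1998.

\bibitem[Rot13]{Rot}
T.~Rothvo{\ss}.
\newblock A simpler proof for $O(\text{congestion}+\text{dilation})$ packet
  routing.
\newblock In {\em Proceedings of IPCO}, 2013.
\newblock http://arxiv.org/abs/1206.3718.

\bibitem[Sin92]{Sin}
A.~Sinclair.
\newblock Improved bounds for mixing rates of Markov chains and multicommodity
  flow.
\newblock {\em Combin. Probab. Comput.}, 1:351--370, 1992.

\end{thebibliography}
\end{document}
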